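\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\makeatletter
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{0mm}{2ex}{-0.5em}{\normalfont\normalsize}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hom}{\mathtt{Hom}}
\newcommand{\Ext}{\mathtt{Ext}}
\newcommand{\uHom}{\underline{\mathtt{Hom}}}
\newcommand{\uHOM}{\underline{\mathtt{HOM}}}
\newcommand{\uExt}{\underline{\mathtt{Ext}}}
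\newcommand{\ev}{\mathtt{ev}}
\newcommand{\vol}{\mathtt{vol}}
\newcommand{\uT}{\underline{\T}}
\newcommand{\uR}{\underline{\R}}
\newcommand{\uZ}{\underline{\Z}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\uhat}[1]{\underline{\widehat{#1}}}
\newcommand{\proof}{\noindent{\tt Proof:}\ }
\newcommand{\hB}{\hspace*{\fill}$\square$\par\medskip}

\title{Duality for Polish abelian group stacks\\ and nuclear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the range of Pontrjagin duality for Polish abelian groups and their stacks. For every nuclear Polish group $G$ we prove that the sheaves $\uExt^i(\uhat{G},\uT)$, $i\ge1$, on the site of compact spaces vanish. This gives a duality theorem for Picard stacks which need not be locally compact. Conversely, a Polish group is nuclear as soon as Pontrjagin duality holds for the quotients of its \'etale covers. The two results are linked by a universal nuclear Polish group. The covers cannot be omitted: we construct a strongly reflexive Polish group which is not nuclear.
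\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Pontrjagin duality and nuclear groups}

\subsubsection{}
All topological groups in this paper are abelian and Hausdorff, and $\T:=\R/\Z$. The continuous homomorphisms $G\to\T$ are called characters. With the compact-open topology they form the dual group $\widehat G$. The group $G$ is \emph{reflexive} if
$$\ev:G\to\widehat{\widehat G}$$
is an isomorphism of topological groups. Locally compact groups are reflexive, and so are Banach spaces \cite{Smith}. Only in the first case does duality survive the passage to quotients. Every infinite-dimensional Banach space has a quotient group whose characters do not separate points \cite[\S6]{Ban}.

\subsubsection{}
Banaszczyk \cite{Ban} introduced the class of \emph{nuclear groups}; we recall the definition in \ref{nucdef}. It contains the locally compact groups and the nuclear Fr\'echet spaces, and it is stable under subgroups, quotients and products. It contains, for example, the gauge group $C^\infty(M,\T)$ of a compact manifold, together with all its subgroups and quotients. Nuclear Polish groups are reflexive, and duality is exact on them.

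Two questions suggest themselves. Does this duality hold in the derived sense, so that it extends to group stacks? And is there a larger class of Polish groups with the same good behaviour? We show that the answer to the first question is yes. The answer to the second is no for classes which are stable under \'etale covers and quotients.

\subsection{Duality of Picard stacks}

\subsubsection{}
Bunke, Schick, Spitzweck and Thom \cite{BSST} extended Pontrjagin duality from groups to Picard stacks, and used it to explain topological $T$-duality. A Picard stack $P$ has a sheaf $H^0(P)$ of isomorphism classes and a sheaf $H^{-1}(P)$ of automorphisms of the unit. A sheaf of abelian groups $F$ can be viewed as a Picard stack, and it also has a classifying stack $\cB F$. Write $\ul G$ for the sheaf represented by a group $G$. The dual of $P$ is
$$D(P):=\uHOM(P,\cB\uT)\ ,$$
and $P$ is \emph{dualizable} if $\ev:P\to D(D(P))$ is an equivalence.

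The theory depends on the vanishing of the sheaves $\uExt^1(F,\uT)$ and $\uExt^2(F,\uT)$. A sheaf $F$ with this property is called \emph{admissible} in \cite{BSST}, where admissibility is proved for many locally compact groups.

\subsubsection{}
The coverings used in \cite{BSST} are open coverings. It is shown there that for this topology even the discrete group $\bigoplus_\N\Z/2\Z$ is not admissible. We therefore work on the site $\bC$ of compact Hausdorff spaces, with finite jointly surjective families as coverings. Its abelian sheaves are the condensed abelian groups of Clausen and Scholze, who proved that on $\bC$ all locally compact groups are admissible (\cite[Lecture IV]{Cond}, \cite[Cor.~2.9]{Clausen}). Both approaches rest on the structure theory of locally compact groups. For subgroups and quotients of nuclear Fr\'echet spaces no such theory is available. Nevertheless we have the following result.

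\begin{theorem}[Derived Pontrjagin duality for nuclear groups]\label{thmA}
If $G$ is a nuclear Polish group, then evaluation induces an isomorphism
$$\ul G\stackrel{\sim}{\to}R\uHom(\uhat G,\uT)\ .$$
In particular $\uExt^i(\uhat G,\uT)\cong0$ for all $i\ge1$.
\end{theorem}

\begin{theorem}[Pontrjagin duality for nuclear Picard stacks]\label{thmB}
Let $G,H$ be nuclear Polish groups, and let $P$ be a Picard stack on $\bC$ with $H^{-1}(P)\cong\ul G$ and $H^0(P)\cong\uhat H$. Then
$$H^{-1}(D(P))\cong\ul H\ ,\qquad H^0(D(P))\cong\uhat G\ ,$$
and $P$ is dualizable.
\end{theorem}

A second countable locally compact group is a nuclear Polish group and also the dual of one. So Theorem \ref{thmB} includes all Picard stacks built from such groups.

\subsection{The range of Pontrjagin duality}

\subsubsection{}
A group stack has many presentations. If $\tilde G\to G$ is a covering homomorphism with kernel $K$, then $G$ is the quotient stack $[\tilde G/K]$. A class of groups which is suitable for presenting stacks should therefore be stable under such covers, as well as under quotients.

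\begin{ddd}
Let $G$ be a Polish group. An \emph{\'etale cover} of $G$ is a Polish group $\tilde G$ with a homomorphism $\tilde G\to G$ which is a local homeomorphism; we do not require surjectivity. A \emph{local quotient} of $G$ is a quotient of an \'etale cover by a closed subgroup.
\end{ddd}

\subsubsection{}\label{sigmadef}
For $t\in\T$ let $|t|$ be its distance from zero. Consider the Polish group
$$\Sigma:=\{t\in\T^\N\mid \sup_n n^a|t_n|<\infty\ \mbox{for all $a\in\N$}\}\ ,$$
topologized by these suprema. It is the quotient of the nuclear Fr\'echet space $s$ of rapidly decreasing sequences by the discrete subgroup $\bigoplus_\N\Z$. Our main theorem is the following.

\begin{theorem}\label{main}
For a Polish abelian group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is nuclear.
\item $G$ is isomorphic to a closed subgroup of $\Sigma^\N$.
\item $\ul Q\to R\uHom(\uhat Q,\uT)$ is an isomorphism for every local quotient $Q$ of $G$.
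\item The stack $\cB\ul Q$ is dualizable for every local quotient $Q$ of $G$.
\item Every local quotient of $G$ is reflexive.
\item $G$ is locally quasi-convex, and the characters of every local quotient of $G$ separate points.
\end{enumerate}
\end{theorem}

\begin{kor}\label{largest}
The nuclear Polish groups form the largest class of reflexive Polish groups which is stable under \'etale covers and Hausdorff quotients.
\end{kor}

\subsubsection{}
A group $G$ is \emph{strongly reflexive} if all closed subgroups and Hausdorff quotients of $G$ and of $\widehat G$ are reflexive. Nuclear Polish groups are strongly reflexive, and among Fr\'echet spaces the converse holds \cite[\S6, \S17]{Ban}. As far as we know, it was undecided whether the converse holds for Polish groups; see \cite{CDM} for a survey of the subject. It does not. Thus the covers in Theorem \ref{main} are essential.

\begin{theorem}\label{thmC}
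There is a strongly reflexive Polish group which is not nuclear.
\end{theorem}

\subsection{Methods and earlier work}

\subsubsection{}
The implications $1\Rightarrow5\Rightarrow6$ and $2\Rightarrow1$ of Theorem \ref{main} follow from Banaszczyk's work. Our main task is to prove $6\Rightarrow2$. We pass through an intrinsic property of $G$, the \emph{decay condition}. It says that near zero the pairing between characters and elements is well approximated by matrices of small rank.

In Section \ref{secbad} we show that a group which violates this condition has a local quotient with too few characters. The model is Banaszczyk's theorem on non-nuclear Fr\'echet spaces \cite[\S6]{Ban}, whose proof is also a comparison of volumes. In a vector space one can choose a lattice freely, while in a group one has to use the elements which happen to be there. We use lattices $L$ generated by small elements, and their sublattices $2L$. The halving argument for the pair $2L\subset L$ is borrowed from discrepancy theory \cite{LSV}. The selection of minors of maximal volume is a standard tool of low rank approximation \cite{GT}.

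In Section \ref{secuniv} we embed a locally quasi-convex Polish group which satisfies the decay condition into $\Sigma^\N$. This is an analogue for groups of the theorem of T.~and Y.~K\=omura \cite{KK} on nuclear spaces; we know of no earlier proof of it. Orthonormal bases are replaced by maximal dissociated sets of characters, as in additive combinatorics \cite{TV}.

\subsubsection{}
The embedding reduces Theorem \ref{thmA} to the single group $\Sigma$. For this group we use two results of Clausen and Scholze: their computation for the torus $\T^\N$, and their theorem on liquid vector spaces. These results give Theorem \ref{thmA} directly for locally compact groups and for nuclear Fr\'echet spaces. What is new is the passage to arbitrary subgroups and quotients. Within the locally compact world, derived duality was also developed in \cite{HS}, and it was recently extended to spectra in \cite{HK}.

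\subsubsection{}
We do not prove that $\ul G$ itself is admissible. Extension groups out of Polish groups such as $\prod_\N\bigoplus_\N\Z$ involve derived limits whose vanishing depends on the axioms of set theory \cite{BLH}. This is the reason why the two cohomology sheaves in Theorem \ref{thmB} are of different kinds. The theorems stated above need no additional axioms.

\section{Polish groups and their sheaves}

\subsection{Characters and nuclear groups}

\subsubsection{}
By a neighbourhood we mean a neighbourhood of zero. The polar of $U\subseteq G$ is
$$U^\circ:=\{\chi\in\widehat G\mid |\chi(x)|\le1/4\ \mbox{for all $x\in U$}\}\ .$$
The set $U$ is quasi-convex if it contains every $x$ with $|\chi(x)|\le1/4$ for all $\chi\in U^\circ$. The group is \emph{locally quasi-convex} if it has a basis of quasi-convex neighbourhoods. Reflexive groups have this property.

\begin{fact}[\cite{Aus}, \cite{Chasco}]\label{metr}
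Let $G$ be metrizable. Polars of neighbourhoods are compact and equicontinuous, and every compact subset of $\widehat G$ lies in such a polar. The group $\widehat G$ is a $k$-space, its dual is completely metrizable, and $\ev$ is continuous.
\end{fact}

By the open mapping theorem, a Polish group is therefore reflexive as soon as $\ev$ is bijective.

\subsubsection{}\label{nucdef}
For symmetric convex subsets $X,Y$ of a real vector space, let $d_k(X,Y)$ be the infimum of all $t>0$ such that $X\subseteq tY+F$ for some subspace $F$ of dimension $<k$. A group $G$ is \emph{nuclear} if for every neighbourhood $U$, every $c>0$ and every $m\in\N$ there exist
\begin{itemize}
\item a vector space $E$ with two pre-Hilbert seminorms, whose unit balls $X,Y$ satisfy $d_k(X,Y)\le ck^{-m}$ for all $k\ge1$, and
\item a subgroup $K\subseteq E$ and a homomorphism $\phi:K\to G$ such that $\phi(K\cap X)$ is a neighbourhood and $\phi(K\cap Y)\subseteq U$.
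\end{itemize}
We use this definition only through the following results.

\begin{fact}[{\cite[\S7, \S8, \S17]{Ban}; see also \cite{Aus}}]\label{ban}
\begin{enumerate}
\item Locally compact groups and nuclear Fr\'echet spaces are nuclear. Subgroups, Hausdorff quotients and products of nuclear groups are nuclear, and so is every group which is locally isomorphic to a nuclear group.
\item Every equicontinuous set of characters of a subgroup of a nuclear group $G$ is the restriction of an equicontinuous set of characters of $G$.
\item Nuclear Polish groups are reflexive.
\end{enumerate}
\end{fact}

In particular $\Sigma^\N$ is nuclear, and local quotients of nuclear Polish groups are nuclear Polish groups.

\subsection{Sheaves on the site of compact spaces}

\subsubsection{}
As usual we bound the size of the objects of $\bC$ by an uncountable strong limit cardinal. All $\Hom$ and $\Ext$ are formed in sheaves of abelian groups on $\bC$. Exactness can be tested by evaluation at extremally disconnected spaces, and products are exact. For a profinite space $T=\lim T_i$ with $T_i$ finite we put
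$$\cM(T):=\bigcup_{c>0}\ \lim_i\ \ul{\Big\{y\in\R^{T_i}\ \Big|\ \sum_{t\in T_i}|y_t|^{1/2}\le c\Big\}}\ ,$$
where the transition maps sum over the fibres.

\begin{fact}[Clausen--Scholze]\label{cs}
\begin{enumerate}
\item If the group $G$ is a $k$-space, then $\uHom(\ul G,\uT)\cong\uhat G$ \cite[Prop.~4.2]{Cond}.
\item For profinite $T$ we have $R\uHom(\Z[\ul T],\uR)\cong\ul{C(T,\R)}$ \cite[Lecture III]{Cond}.
\item We have $R\uHom(\uR,\uZ)\cong0$, and $\uExt^i(\ul{\T^\N},\uT)\cong0$ for $i\ge1$ \cite[Thm.~4.3]{Cond}.
\item For profinite $T$, a Banach space $V$ and $i\ge1$ we have $\Ext^i(\cM(T),\ul V)\cong0$ \cite[Thm.~9.1]{Analytic}.
\end{enumerate}
\end{fact}

By Fact \ref{metr}, the first assertion applies to Polish groups and to their duals.

\subsubsection{}
A continuous map $X\to Y$ induces an epimorphism $\ul X\to\ul Y$ if every compact subset of $Y$ lies in the image of a compact subset of $X$.

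\begin{lem}\label{exact}
Let $G$ be a closed subgroup of a nuclear Polish group $I$, and let $Q:=I/G$. Then the sequences
$$0\to\ul G\to\ul I\to\ul Q\to0\ ,\qquad 0\to\uhat Q\to\uhat I\to\uhat G\to0$$
are exact.
\end{lem}
\proof
Compact sets lift along an open continuous surjection of Polish spaces \cite[IX, \S2.10]{Bou}. This gives the first sequence. Applying $\uHom(\dots,\uT)$ we get the second, except for surjectivity on the right. A compact subset of $\widehat G$ is equicontinuous. By Fact \ref{ban}, 2.\ it is the image of an equicontinuous subset of $\widehat I$, and the latter has compact closure.
\hB

\section{Local quotients with too few characters}\label{secbad}

\subsection{The decay condition}

\subsubsection{}
For $\chi\in\widehat G$ and $x\in G$ let $\langle\chi,x\rangle\in(-\frac12,\frac12]$ be the real number representing $\chi(x)$. Given $S\subseteq\widehat G$ and $B\subseteq G$, we view $\langle\chi,x\rangle$ as a real matrix with rows indexed by $S$ and columns indexed by $B$. We define
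$$r_k(S,B):=\inf_{A}\ \sup_{\chi\in S,\,x\in B}|\langle\chi,x\rangle-A(\chi,x)|\ ,$$
where $A$ runs through the real $S\times B$-matrices of rank $<k$. An estimate $O(k^{-a})$ always means a bound $Ck^{-a}$ for all $k\ge1$.

\begin{ddd}
A group $G$ satisfies the \emph{decay condition} if for every equicontinuous $S\subseteq\widehat G$ and every $a>0$ there is a neighbourhood $V$ with $r_k(S,V)=O(k^{-a})$.
\end{ddd}

\begin{theorem}\label{bad}
A Polish group which violates the decay condition has a local quotient whose characters do not separate points.
\end{theorem}

We first treat groups with a suitable homomorphism to a Hilbert space. In Subsection \ref{seccover} we produce such a homomorphism on an \'etale cover.

\subsection{Volumes}

\subsubsection{}
Let $\cH$ be a real Hilbert space. We say that $v_1,\dots,v_k\in\cH$ are \emph{$\rho$-independent} if
$$\Big\|\sum_jc_jv_j\Big\|\ge\rho\max_j|c_j|\qquad\mbox{for all $c\in\R^k$}\ .$$
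Equivalently, each $v_j$ has distance at least $\rho$ from the span of the others. In this case the volume $\vol(v_1,\dots,v_k)$ of the parallelepiped they span is at least $\rho^k$. For $X\subseteq\cH$ let $\beta_k(X)$ be the supremum of the $\rho\ge0$ for which $X$ contains $k$ vectors which are $\rho$-independent.

\begin{lem}\label{volup}
Let $b\ge0$ and $\beta_k(X)\le Ck^{-b}$ for all $k\ge1$. Then
$$\vol(v_1,\dots,v_k)\le(Ce^bk^{-b})^k\qquad\mbox{for all $v_1,\dots,v_k\in X$}\ .$$
\end{lem}
\proof
The set $X$ is bounded by $\beta_1(X)$. Let $\gamma_k$ be the supremum of the volumes in question, and $\gamma_0:=1$. If $v_1,\dots,v_k\in X$ span a volume $\gamma>0$, then each of them has distance at least $\gamma/\gamma_{k-1}$ from the span of the others. Hence $\gamma_k\le\beta_k(X)\gamma_{k-1}$, and $\gamma_k\le C^k(k!)^{-b}$. Now use $k!\ge(k/e)^k$.
\hB

\subsubsection{}
The next lemma gains a factor $\sqrt k$ in each dimension. This gain drives the whole argument.

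\begin{lem}\label{vollow}
Let $\Gamma$ be a lattice of covolume $\Delta$ in a Euclidean space $E$ of dimension $k$. Let $Y\subset E$ be a bounded set with $0\in Y$ and $\Gamma\subseteq Y+2\Gamma$. Then
$$\sup_{y_1,\dots,y_k\in Y}\vol(y_1,\dots,y_k)\ge\Big(\frac{k}{2\pi e^2}\Big)^{k/2}\Delta\ .$$
\end{lem}
\proof
Let $X$ be the closed convex hull of $Y$. Iterating $\frac12\Gamma\subseteq\frac12X+\Gamma$ gives
$$2^{-j}\Gamma\subseteq(2^{-j}+\dots+2^{-1})X+\Gamma\subseteq X+\Gamma\ .$$
Since $X+\Gamma$ is closed, it is all of $E$. Therefore the measure $|X|$ of $X$ is at least $\Delta$.

Identify $E$ with $\R^k$. Let $\xi$ be uniformly distributed in $X$, and let $A:=\mathbb E(\xi\xi^{t})$. Then $A$ is positive definite and $\mathbb E(\xi^tA^{-1}\xi)=k$. Jensen's inequality gives
$$(2\pi)^{k/2}(\det A)^{1/2}=\int_Ee^{-y^tA^{-1}y/2}\,dy\ \ge\ |X|\,e^{-k/2}\ .$$
For independent copies $\xi_1,\dots,\xi_k$ of $\xi$ we get, by expanding the determinant,
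$$\mathbb E\big(\det(\xi_1,\dots,\xi_k)^2\big)=k!\det A\ge\Big(\frac ke\Big)^k(2\pi e)^{-k}\Delta^2\ .$$
Finally, $|\det|$ is continuous and convex in each argument. So its suprema over $X^k$ and over $Y^k$ agree.
\hB

\subsection{Homomorphisms to Hilbert spaces}

\subsubsection{}
\begin{prop}\label{hilbert}
Let $G$ be a metrizable group and $\lambda:G\to\cH$ a continuous homomorphism. Assume that for some $a>0$ no neighbourhood $V$ satisfies $\beta_k(\lambda V)=O(k^{-a})$. Then $G$ has a closed subgroup $H$ such that the characters of $G/H$ do not separate points.
\end{prop}

The proof occupies the rest of this subsection. Consider the exponents $b\ge0$ such that $\beta_k(\lambda U)=O(k^{-b})$ for some neighbourhood $U$. By continuity $0$ is such an exponent, and by assumption all of them are less than $a$. Let $b$ be the largest multiple of $1/4$ among them. We fix $U$ and $C$ with
\begin{equation}\label{upper}
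\beta_k(\lambda U)\le Ck^{-b}\qquad(k\ge1)\ ,
\end{equation}
and we fix a number
\begin{equation}\label{Ndef}
N>2\sqrt{2\pi}\,e^{b+1}C\ .
\end{equation}
By the choice of $b$, every neighbourhood $V$ with bounded image satisfies
\begin{equation}\label{lower}
\beta_K(\lambda V)>K^{-b-1/4}\qquad\mbox{for infinitely many $K$}\ .
\end{equation}

\subsubsection{}
We need independent families which are almost orthogonal to a given subspace. We cannot project inside the group, so we use the pigeonhole principle.

\begin{lem}\label{blocks}
Let $V$ be a neighbourhood, let $\Pi$ be the orthogonal projection onto a finite-dimensional subspace $W\subset\cH$, and let $\eta>0$. Then there are $k\ge1$ and $f_1,\dots,f_k\in V$ such that
\begin{enumerate}
\item the vectors $\lambda f_1,\dots,\lambda f_k$ are $Nk^{-b-1/2}$-independent, and
\item $\|\Pi v\|\le\eta\|v\|$ for all $v$ in their span.
\end{enumerate}
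\end{lem}
\proof
Let $w:=\dim W$ and fix an integer $t>(b+2)w$. Choose a symmetric neighbourhood $V'$ such that $\|\lambda x\|\le1$ on $V'$ and all sums of $2t$ elements of $V'$ lie in $V$. By (\ref{lower}), for arbitrarily large $K$ there are $g_1,\dots,g_K\in V'$ whose images are $\rho$-independent, where $\rho:=K^{-b-1/4}$.

A set of at least $K/2$ indices has at least $(K/2t)^t$ subsets $J$ with $t$ elements. The vectors $\Pi\sum_{j\in J}\lambda g_j$ lie in the ball of radius $t$ in $W$. This ball is covered by at most $(1+4tK^{b+2})^w$ balls of radius $\frac12K^{-b-2}$. For large $K$ two different subsets therefore give vectors in the same small ball. The difference of the corresponding sums is an element $f\in V$ with
$$\|\Pi\lambda f\|\le K^{-b-2}\ .$$
It is a sum, with signs, of at least one and at most $2t$ different $g_j$.

We repeat this with the indices not yet used. This gives $k:=\lfloor K/4t\rfloor$ such elements $f_1,\dots,f_k$ which involve disjoint sets of indices. Their images are again $\rho$-independent. Since $t$ is fixed, $\rho\ge Nk^{-b-1/2}$ for large $K$. For $v=\sum c_i\lambda f_i$ we have
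$$\|\Pi v\|\le K\cdot K^{-b-2}\max_i|c_i|\le K^{-b-1}\rho^{-1}\|v\|=K^{-3/4}\|v\|\ .$$
This proves the second assertion for large $K$.
\hB

\subsubsection{}
Let $V_1\supseteq V_2\supseteq\dots$ be a basis of neighbourhoods. We apply Lemma \ref{blocks} inductively and get finite sets $F_n\subset V_n$, of cardinality $k_n$ say. Here $E_n$ denotes the span of $\lambda F_n$, and at step $n$ we take $W=E_1+\dots+E_{n-1}$ and $\eta=4^{-n}$.

For $v_m\in E_m$ and $v_n\in E_n$ with $m\ne n$, the scalar product is at most $2^{-m-n}\|v_m\|\|v_n\|$ in absolute value. Hence all finite sums satisfy
$$\Big\|\sum_nv_n\Big\|^2\ge\sum_n\|v_n\|^2-\Big(\sum_n2^{-n}\|v_n\|\Big)^2\ge\frac23\sum_n\|v_n\|^2\ .$$
It follows that there are linear maps $P_n:\cH\to E_n$ of norm at most $2$ such that $P_n$ is the identity on $E_n$ and zero on $E_m$ for $m\neq n$.

Let $L_n\subseteq G$ be the subgroup generated by $F_n$. We claim that there exists $z_n\in L_n$ with
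\begin{equation}\label{far}
\lambda z_n\notin P_n\lambda U+2\lambda L_n\ .
\end{equation}
Suppose not, and write $k=k_n$. The lattice $\lambda L_n\subset E_n$ has covolume at least $(Nk^{-b-1/2})^k$, and Lemma \ref{vollow} applies to it with $Y=P_n\lambda U$. On the other hand $P_n$ increases $k$-dimensional volumes by a factor of at most $2^k$. Using (\ref{upper}) and Lemma \ref{volup} we get
$$\Big(\frac{k}{2\pi e^2}\Big)^{1/2}Nk^{-b-1/2}\le2Ce^bk^{-b}\ .$$
This contradicts (\ref{Ndef}).

\subsubsection{}
We now finish the proof of Proposition \ref{hilbert}. Let $H_0$ be the subgroup generated by all $2L_n$ and all differences $z_n-z_1$, and let $H$ be its closure.

An element of $z_1-H_0$ is a finite sum $u=\sum_n(m_nz_n+2l_n)$ with $l_n\in L_n$, $m_n\in\Z$ and $\sum_n m_n=1$. One of the $m_n$ is odd. For this $n$ we have $P_n\lambda u\in\lambda z_n+2\lambda L_n$, so $u\notin U$ by (\ref{far}). Thus the neighbourhood $z_1-U$ of $z_1$ misses $H_0$, and $z_1\notin H$.

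Let $\chi$ be a character which vanishes on $H$. On $F_n$ it takes values in $\{0,\frac12\}$. Since $F_n\subset V_n$ and $\chi$ is continuous, $\chi$ vanishes on $F_n$, and hence on $L_n$, for large $n$. Therefore $\chi(z_1)=\chi(z_n)=0$. So all characters of $G/H$ vanish at the non-zero class of $z_1$.
\hB

\subsection{Passage to an \'etale cover}\label{seccover}

\subsubsection{}
\begin{lem}\label{minor}
If $r:=r_k(S,B)>0$, then there are $\chi_1,\dots,\chi_k\in S$ and $x_1,\dots,x_k\in B$ such that
$$\max_i\Big|\sum_jc_j\langle\chi_i,x_j\rangle\Big|\ge\frac{r}{4k}\max_j|c_j|\qquad\mbox{for all $c\in\R^k$}\ .$$
\end{lem}
\proof
Let $\delta_l$ be the supremum of the absolute values of the $l\times l$-minors of the matrix $\langle\chi,x\rangle$, and $\delta_0:=1$. The matrix has rank at least $k$, so $0<\delta_l<\infty$ for $l\le k$.

Choose a submatrix $A_0$ of size $k-1$ with $|\det A_0|\ge\delta_{k-1}/2$. Border it by the row $\chi$ and the column $x$, and divide the resulting determinant by $\det A_0$. By the Schur complement formula the quotient is $\langle\chi,x\rangle-A(\chi,x)$, where $A$ is a matrix of rank $<k$. Hence $r\le2\delta_k/\delta_{k-1}$.

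Now choose a submatrix of size $k$ whose determinant has absolute value at least $\delta_k/2$. By Cramer's rule the entries of its inverse are bounded by $2\delta_{k-1}/\delta_k\le4/r$. This implies the assertion.
\hB

\subsubsection{}
We prove Theorem \ref{bad}. By assumption there are an equicontinuous set $S$ and $a>0$ such that, for every neighbourhood $V$, we have $r_k(S,V)>k^{-a}$ for infinitely many $k$. Consider the closed subgroup
$$G':=\{(x,y)\in G\times\ell^\infty(S)\mid y(\chi)\equiv\chi(x)\bmod\Z\ \mbox{ for all $\chi\in S$}\}\ .$$
The set $O:=\{x\in G\mid\sup_{\chi\in S}|\chi(x)|<1/4\}$ is open. By equicontinuity the map
$$O\ni x\mapsto\tilde x:=(x,\langle\dots,x\rangle)$$
is a homeomorphism onto the open subset $\{\|y\|<1/4\}$ of $G'$, with inverse the projection. Let $\tilde G$ be the subgroup generated by this open subset. It is open, hence closed, in $G'$, and it is separable. So $\tilde G$ is a Polish group and an \'etale cover of $G$.

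Let $O\supseteq V_1\supseteq V_2\supseteq\dots$ be a basis of neighbourhoods of $G$. Choose $k_n\ge2^n$ with $r_{k_n}(S,V_n)>k_n^{-a}$. Lemma \ref{minor} provides $\chi_{n,i}\in S$ and $x_{n,j}\in V_n$ for $1\le i,j\le k_n$. We define a continuous homomorphism
$$\lambda:\tilde G\to\ell^2\ ,\qquad\lambda(x,y):=\big((2^nk_n)^{-1/2}\,y(\chi_{n,i})\big)_{n,i}\ .$$
For each $n$ the $k_n$ vectors $\lambda\tilde x_{n,j}$ are $\frac14k_n^{-a-2}$-independent. Every neighbourhood $\tilde V$ in $\tilde G$ contains the $\tilde x_{n,j}$ for all large $n$. Therefore $\beta_k(\lambda\tilde V)$ is not $O(k^{-a-3})$. Now apply Proposition \ref{hilbert} to $\tilde G$.
\hB

\section{A universal nuclear group}\label{secuniv}

\subsection{The embedding theorem}

\subsubsection{}
\begin{theorem}\label{embed}
A locally quasi-convex Polish group which satisfies the decay condition is isomorphic to a closed subgroup of $\Sigma^\N$.
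\end{theorem}

This is a consequence of the following proposition, which we prove in the next subsection.

\begin{prop}\label{onemap}
Let $G$ be a Polish group which satisfies the decay condition, and let $S\subseteq\widehat G$ be equicontinuous. Then there is a continuous homomorphism $\Psi=(\psi_n)_{n\in\N}:G\to\Sigma$ such that
$$|\chi(x)|\le\sum_n|\psi_n(x)|\qquad\mbox{for all $\chi\in S$ and $x\in G$}\ .$$
\end{prop}

\noindent{\tt Proof of Theorem \ref{embed}:}
Let $(U_m)_{m\in\N}$ be a basis of quasi-convex neighbourhoods. Let $\Psi_m$ be the homomorphism given by Proposition \ref{onemap} for $S=U_m^\circ$. The set $\{t\mid\sum_n|t_n|\le1/4\}$ is a neighbourhood in $\Sigma$, and its preimage under $\Psi_m$ lies in $U_m$. Hence $(\Psi_m)_m:G\to\Sigma^\N$ is an isomorphism onto its image. The image is closed because $G$ is complete.
\hB

\subsection{Dissociated sets of characters}

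\subsubsection{}
Let $G$ and $S$ be as in Proposition \ref{onemap}, and let $x_1,x_2,\dots$ be dense in $G$. For $a\in\N$ choose a neighbourhood $V_a$ with $r_k(S,V_a)=O(k^{-2a-4})$, and put
$$B_a:=V_a\cup\{x_1,\dots,x_a\}\ ,\qquad\|\psi\|_a:=\sup_{x\in B_a}|\psi(x)|\quad(\psi\in\widehat G)\ .$$
Adding $a$ columns raises the rank of a matrix by at most $a$. So there are constants $C_a\ge1$ with
\begin{equation}\label{decay}
r_k(S,B_a)<C_ak^{-2a-4}\qquad(k\ge1)\ .
\end{equation}
We put $d_l:=2^{2^{l+4}}$ for $l\ge1$, so that $d_{l+1}=d_l^2$. A character $\psi$ is called \emph{$l$-small} if
$$\|\psi\|_a\le4C_ad_l^{-a}\qquad\mbox{for $a=1,\dots,l$}\ .$$
It has \emph{length at most $d$} if it is a sum of at most $d$ elements of $S\cup-S$. A \emph{signed sum} of a finite family is a linear combination with coefficients in $\{-1,0,1\}$. It is non-trivial if not all coefficients vanish.

\begin{lem}\label{dissoc}
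Any $d_l$ characters of length at most $d_l$ have a non-trivial signed sum which is $l$-small.
\end{lem}
\proof
Write $d=d_l$ and let $\phi_1,\dots,\phi_d$ be the characters. For $J\subseteq\{1,\dots,d\}$ put $\phi_J:=\sum_{i\in J}\phi_i$.

Fix $a\le l$. By (\ref{decay}) with $k=\sqrt d$, there is a subspace $F\subset\ell^\infty(B_a)$ of dimension $<\sqrt d$ such that every row $\langle\chi,\dots\rangle$ with $\chi\in S$ lies within $C_ad^{-a-2}$ of $F$. The character $\phi_J$ has length at most $d^2$. Adding the corresponding rows with signs, we get a real lift of $\phi_J|_{B_a}$ of norm at most $d^2/2$. This lift lies within $\delta:=C_ad^{-a}$ of some $f_J\in F$.

All $f_J$ belong to the ball of radius $d^2/2+\delta$ in $F$. This ball is covered by at most
$$(3+d^{a+2})^{\sqrt d}\le d^{(l+3)\sqrt d}$$
balls of radius $\delta$. If $f_J$ and $f_{J'}$ lie in the same one, then $\|\phi_J-\phi_{J'}\|_a\le4\delta$.

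Doing this for $a=1,\dots,l$, we divide the $2^d$ subsets $J$ into at most $d^{l(l+3)\sqrt d}$ classes. This number is less than $2^d$, because $l(l+3)2^{l+4}<2^{2^{l+3}}$. So two different subsets $J,J'$ lie in the same class, and $\phi_J-\phi_{J'}$ is the required signed sum.
\hB

\subsubsection{}
We construct sets $Q_l$ of characters of length at most $d_l$, starting with $Q_1:=S$. Given $Q_l$, choose a subset $D_l\subseteq Q_l$ which is maximal with the property that no non-trivial signed sum of it is $l$-small. By Lemma \ref{dissoc} such a set exists and has fewer than $d_l$ elements.

For every $\chi\in Q_l$ there is a signed sum $\sigma_l(\chi)$ of $D_l$ such that $\chi-\sigma_l(\chi)$ is $l$-small. This is clear for $\chi\in D_l$, and otherwise it follows from maximality. We put
$$Q_{l+1}:=\{\chi-\sigma_l(\chi)\mid\chi\in Q_l\}\ .$$
The elements of $Q_{l+1}$ are $l$-small and have length at most $d_l^2=d_{l+1}$.

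\subsubsection{}
We list the elements of $D_1,D_2,\dots$ in this order, inserting zero characters so that $D_l$ occupies exactly $d_l$ places. Let $\psi_1,\psi_2,\dots$ be the resulting sequence. If $\psi_n$ occupies one of the places of $D_{l+1}$, then it is $l$-small and $n\le d_1+\dots+d_{l+1}\le2d_l^2$. Therefore
\begin{equation}\label{rapid}
\|\psi_n\|_a=O(n^{-a/2})\qquad\mbox{for every $a\in\N$}\ .
\end{equation}

Let $x\in G$ and $a\in\N$. Choose $j\ge1$ with $x-x_j\in V_a$. Then
\begin{equation}\label{point}
|\psi(x)|\le\|\psi\|_a+\|\psi\|_{\max(a,j)}\qquad\mbox{for all $\psi\in\widehat G$}\ .
\end{equation}
By (\ref{rapid}) and (\ref{point}) the sequence $\Psi(x):=(\psi_n(x))_n$ belongs to $\Sigma$.

The homomorphism $\Psi$ is continuous. Indeed, given $c\in\N$ take $a>2c$. By (\ref{rapid}) the numbers $n^c|\psi_n(x)|$ tend to zero as $n\to\infty$, uniformly for $x\in V_a$. Moreover each single $\psi_n$ is continuous.

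Finally let $\chi\in S$. By construction, for every $l$ we can write $\chi$ as a signed sum of $D_1$, plus a signed sum of $D_2$, and so on up to $D_l$, plus a remainder in $Q_{l+1}$. The remainder is $l$-small. By (\ref{point}) its value at a fixed $x$ tends to zero as $l\to\infty$. Hence $|\chi(x)|\le\sum_n|\psi_n(x)|$. This proves Proposition \ref{onemap}.
\hB

\subsubsection{}
\begin{kor}\label{nucemb}
A nuclear Polish group satisfies the decay condition and is isomorphic to a closed subgroup of $\Sigma^\N$.
\end{kor}
\proof
By Fact \ref{ban} the group and all its local quotients are reflexive. Now apply Theorems \ref{bad} and \ref{embed}.
\hB

\section{Admissibility of the duals of nuclear groups}

\subsection{The dual of the universal group}

\subsubsection{}
For $a\in\N$ consider the compact box
$$K_a:=\{y\in\R^\N\mid|y_n|\le an^a\ \mbox{for all $n$}\}$$
with the product topology. We define sheaves of abelian groups
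$$s':=\bigcup_a\ul{K_a}\ ,\qquad\Lambda:=\bigcup_a\ul{K_a\cap\Z^\N}\ .$$
Since $K_1$ surjects onto $\T^\N$, we have an exact sequence
\begin{equation}\label{lambda}
0\to\Lambda\to s'\to\ul{\T^\N}\to0\ .
\end{equation}

\begin{lem}
We have $\uhat\Sigma\cong\Lambda$.
\end{lem}
\proof
The subgroup $\bigoplus_\N\T$ is dense in $\Sigma$. So a character is determined by a sequence of integers $(m_n)$, and on equicontinuous sets the topology of $\widehat\Sigma$ is that of $\Z^\N$. Each $K_a\cap\Z^\N$ is an equicontinuous set of characters. Conversely, let a character lie in the polar of $\{t\mid\sup_n n^a|t_n|\le\epsilon\}$, where $\epsilon\le1/2$. Testing it on an arc in the $n$th circle shows that $|m_n|\le n^a/4\epsilon$. Now use Fact \ref{metr}.
\hB

\subsubsection{}
\begin{lem}\label{sprime}
We have $\uExt^i(s',\uT)\cong0$ for $i\ge1$.
\end{lem}
\proof
The sheaf $s'$ is an $\uR$-module. So by Fact \ref{cs}, 3.
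$$R\uHom(s',\uZ)\cong R\uHom_{\uR}(s',R\uHom(\uR,\uZ))\cong0\ .$$
It remains to show that $\uExt^i(s',\uR)\cong0$ for $i\ge1$. We evaluate at an extremally disconnected space $T$. By Fact \ref{cs}, 2.\ the result is $\Ext^i(s',\ul V)$ for the Banach space $V=C(T,\R)$.

Let $M:=\bigcup_c\ul{X_c}$, where $X_c:=\{y\in\R^\N\mid\sum_n|y_n|^{1/2}\le c\}$ carries the product topology. A point of $\cM(\N\cup\{\infty\})$ is given by the masses $y_n$ of the points $n\in\N$ and the total mass $t$. The defining conditions are
$$\sum_{n\le m}|y_n|^{1/2}+\Big|t-\sum_{n\le m}y_n\Big|^{1/2}\le c\qquad\mbox{for all $m$}\ .$$
As $c$ varies, these compact sets and the sets $X_c\times[-c,c]$ are cofinal in each other. Thus $\cM(\N\cup\{\infty\})\cong M\oplus\uR$. By Fact \ref{cs}, 4.\ we get $\Ext^i(M,\ul V)\cong0$ for $i\ge1$.

Furthermore, $\Hom(M,\ul V)$ is the space of null sequences in $V$. Indeed, the unit vectors $e_n$ tend to zero in $X_1$, and a homomorphism is determined by their images. Conversely, for a null sequence $(v_n)$ the map $y\mapsto\sum_ny_nv_n$ is continuous on each $X_c$.

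Let $M_a\cong M$ be the image of $M$ under $y\mapsto(n^ay_n)_n$. Then $s'$ is the increasing union of the $M_a$. Hence
$$R\Hom(s',\ul V)\cong R\lim_a\ \{v\in V^\N\mid n^av_n\to0\}\ .$$
This is an inverse sequence of Banach spaces whose transition maps have dense image. Its $\lim^1$ vanishes by the Mittag-Leffler theorem.
\hB

\begin{prop}\label{acyclic}
For $I:=\Sigma^\N$ and $i\ge1$ we have $\uExt^i(\uhat I,\uT)\cong0$.
\end{prop}
\proof
By (\ref{lambda}) we have exact sequences
$$\uExt^i(s',\uT)\to\uExt^i(\Lambda,\uT)\to\uExt^{i+1}(\ul{\T^\N},\uT)\ .$$
For $i\ge1$ the outer terms vanish by Lemma \ref{sprime} and Fact \ref{cs}, 3. An equicontinuous set of characters of $I$ vanishes on all but finitely many factors. Therefore $\uhat I\cong\bigoplus_\N\Lambda$. The assertion follows since products of sheaves on $\bC$ are exact.
\hB

\subsection{The general case}

\subsubsection{}
We now prove Theorem \ref{thmA}. Let $G$ be a nuclear Polish group. It is reflexive, so $\ul G\to\uHom(\uhat G,\uT)$ is an isomorphism.

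By Corollary \ref{nucemb} we may regard $G$ as a closed subgroup of $I=\Sigma^\N$. The quotient $Q:=I/G$ is again a nuclear Polish group. We apply $\uExt^*(\dots,\uT)$ to the second sequence of Lemma \ref{exact}. Using Proposition \ref{acyclic} and the reflexivity of $G$, $I$ and $Q$, we get an exact sequence
$$0\to\ul G\to\ul I\to\ul Q\to\uExt^1(\uhat G,\uT)\to0$$
and isomorphisms
$$\uExt^i(\uhat Q,\uT)\cong\uExt^{i+1}(\uhat G,\uT)\qquad(i\ge1)\ .$$
By Lemma \ref{exact} the map $\ul I\to\ul Q$ is an epimorphism. So $\uExt^1(\uhat G,\uT)\cong0$ for every nuclear Polish group $G$. The vanishing in higher degrees follows by induction on $i$, for all these groups simultaneously.
\hB

\section{Duality of Polish group stacks}

\subsection{The duality theorem}

\subsubsection{}
Following Deligne \cite[1.4]{Del}, we identify Picard stacks on $\bC$ with complexes of sheaves whose cohomology is concentrated in degrees $-1$ and $0$; see also \cite[Section 2]{BSST}. Then $\cB F$ corresponds to $F[1]$, and
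$$D(P)\cong\tau_{\le0}R\uHom(P,\uT[1])\ .$$
For a Polish group $G$ this gives
\begin{equation}\label{dualB}
D(\cB\ul G)\cong\uhat G\ ,\qquad H^{-1}(D(\uhat G))\cong\ul{\widehat{\widehat G}}\ ,\qquad H^0(D(\uhat G))\cong\uExt^1(\uhat G,\uT)\ .
\end{equation}
Under these identifications the evaluation maps of stacks induce the evaluation maps of groups, up to sign.

\begin{lem}\label{BG}
For a Polish group $G$ the stack $\cB\ul G$ is dualizable if and only if $G$ is reflexive and $\uExt^1(\uhat G,\uT)\cong0$. In this case the stack $\uhat G$ is dualizable, too.
\end{lem}
\proof
If $\ul G\to\ul{\widehat{\widehat G}}$ is an isomorphism, then $\ev$ is bijective, and so $G$ is reflexive. The first assertion now follows from (\ref{dualB}). For the second, note that in this case $D(\uhat G)\cong\cB\ul G$, and that $\widehat G$ is reflexive.
\hB

\subsubsection{}
We prove Theorem \ref{thmB} by the d\'evissage of \cite[Section 5]{BSST}. The stack $P$ sits in its truncation triangle
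$$\cB\ul G\to P\to\uhat H\ .$$
By Theorem \ref{thmA}, applying $R\uHom(\dots,\uT[1])$ gives a triangle
$$\ul H[1]\to R\uHom(P,\uT[1])\to R\uHom(\ul G,\uT)\ .$$
Hence $H^{-1}(D(P))\cong\ul H$ and $H^0(D(P))\cong\uhat G$. More precisely,
$$D(\uhat H)\to D(P)\to D(\cB\ul G)$$
is the truncation triangle of $D(P)$.

The stack $D(P)$ again satisfies the hypotheses of the theorem. So the truncation triangle of $D(D(P))$ is
$$D(D(\cB\ul G))\to D(D(P))\to D(D(\uhat H))\ .$$
Evaluation maps the first triangle to this one. It is an equivalence on the outer terms by Lemma \ref{BG} and Theorem \ref{thmA}. It therefore induces isomorphisms on $H^{-1}(P)$ and $H^0(P)$, and $P$ is dualizable.
\hB

\subsubsection{}
Theorem \ref{thmA} also computes the duals of stacks whose sheaf of objects is not Hausdorff.

\begin{kor}
Let $G_0\to G_1$ be a continuous homomorphism of nuclear Polish groups, not necessarily with closed image. Then the dual of the quotient stack $[\uhat{G_0}/\uhat{G_1}]$ is the quotient stack $[\ul{G_1}/\ul{G_0}]$.
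\end{kor}
\proof
The first stack is the complex $\uhat{G_1}\to\uhat{G_0}$ in degrees $-1,0$. By Theorem \ref{thmA} we can compute $R\uHom(\dots,\uT[1])$ of this complex term by term.
\hB

\subsection{Characterization of nuclear groups}

\subsubsection{}
We prove Theorem \ref{main}.

\smallskip\noindent
$1\Rightarrow3$. Local quotients of $G$ are nuclear by Fact \ref{ban}, so Theorem \ref{thmA} applies to them.

\smallskip\noindent
$3\Rightarrow4\Rightarrow5$. Both implications follow from Lemma \ref{BG}.

\smallskip\noindent
$5\Rightarrow6$. The group $G$ is a local quotient of itself. A reflexive group is locally quasi-convex, and its characters separate points.

\smallskip\noindent
$6\Rightarrow2$. By Theorem \ref{bad} the group $G$ satisfies the decay condition. Now apply Theorem \ref{embed}.

\smallskip\noindent
$2\Rightarrow1$. This follows from Fact \ref{ban}, 1.
\hB

Corollary \ref{largest} follows from Fact \ref{ban} and the implication $5\Rightarrow1$.

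\section{A strongly reflexive group which is not nuclear}

\subsection{The construction}

\subsubsection{}
In this section we prove Theorem \ref{thmC}. The group is assembled from cyclic groups of prime order. Each of them fills a torus of high dimension very densely, and this destroys nuclearity. But these groups have no proper non-zero subgroups, and this protects duality.

For $t\in\T^k$ let $|t|:=\max_i|t_i|$. Given $k$ and $0<\epsilon<1/2$, every sufficiently large prime $p$ is the order of an $\epsilon$-dense subgroup of $\T^k$. To see this, take a topological generator $\theta$ of $\T^k$. Its first $R$ multiples are $\epsilon/2$-dense for some $R$. For $p>2R/\epsilon$ replace $\theta$ by a $p$-torsion point within distance $1/p$.

\subsubsection{}
We choose primes $p_1<p_2<\dots$ inductively. Given $p_1,\dots,p_{n-1}$, put
$$M_n:=2^np_1\cdots p_{n-1}\ ,\qquad k_n:=M_n^n\ .$$
Then choose $p_n$ and a subgroup $A_n\subset\T^{k_n}$ of order $p_n$ which is $1/(8k_n^2)$-dense. We define
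$$G:=\Big\{x\in\prod_nA_n\ \Big|\ \|x\|_j:=\sup_nM_n^j|x_n|<\infty\ \mbox{for all $j\ge0$}\Big\}\ ,$$
topologized by the $\|\dots\|_j$. This group is complete and metrizable. The sets $\{\|x\|_j\le1\}$ form a basis of neighbourhoods, since $M_n\ge2$.

Let $\pi_n:G\to A_n\subset G$ be the projection. We have
\begin{equation}\label{trunc}
\Big\|x-\sum_{n\le N}\pi_nx\Big\|_j\le2^{-N}\|x\|_{j+1}\ .
\end{equation}
So $\sum_n\pi_n$ converges to the identity uniformly on compact sets. In particular $G$ is Polish, and every character satisfies $\chi=\sum_n\chi\pi_n$ in $\widehat G$.

\subsection{Its properties}

\subsubsection{}
\begin{lem}
The group $G$ is not nuclear.
\end{lem}
\proof
By Corollary \ref{nucemb} it suffices to show that $G$ violates the decay condition. Let $S$ be the set of all coordinate characters $x\mapsto(x_n)_i$. It is equicontinuous. Let $V=\{\|x\|_j\le1\}$, let $n\ge j$, and write $k=k_n$.

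For $i=1,\dots,k$ choose an element of $A_n$ within $1/(8k^2)$ of $e_i/(4k)$, where $e_i$ is the $i$th unit vector. These $k$ elements lie in $V$. Their pairings with the $k$ coordinate characters of $A_n$ form a matrix which differs from $1/(4k)$ times the identity by at most $1/(8k^2)$ in each entry. A singular matrix differs from $1/(4k)$ times the identity by at least $1/(4k^2)$ in some entry. Hence
$$r_{k_n}(S,V)\ge\frac1{8k_n^2}\qquad\mbox{for all $n\ge j$}\ .$$
So no neighbourhood $V$ satisfies $r_k(S,V)=O(k^{-3})$.
\hB

\subsubsection{}
\begin{lem}\label{exrefl}
The group $G$ is reflexive.
\end{lem}
\proof
It suffices to show that $\ev$ is bijective, and injectivity is clear. Let $\xi$ be a character of $\widehat G$. Its restriction to $\widehat{A_n}$ is evaluation at some $x_n\in A_n$. We claim that $x:=(x_n)_n$ belongs to $G$.

Otherwise there is a $j$ such that $|x_n|\ge M_n^{-j}$ for infinitely many $n$. For these $n$ there are a coordinate character $\chi_n$ of $A_n$ and an integer $1\le m_n\le M_n^j$ with $|m_n\chi_n(x_n)|\ge1/4$. On the other hand
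$$|m_n\chi_n(y_n)|\le M_n^{-1}\|y\|_{j+1}\qquad\mbox{for all $y\in G$}\ .$$
So the characters $m_n\chi_n\pi_n$ tend to zero in $\widehat G$. This contradicts the continuity of $\xi$.

We conclude that $\xi(\chi)=\sum_n\xi(\chi\pi_n)=\sum_n\chi(x_n)=\chi(x)$ for all $\chi\in\widehat G$.
\hB

\subsubsection{}
For $J\subseteq\N$ let $G_J\subseteq G$ be the subgroup of elements supported in $J$. Then $G\cong G_J\times G_{\N\setminus J}$.

\begin{lem}\label{exsub}
Every closed subgroup of $G$ is one of the $G_J$. Every closed subgroup of $\widehat G$ is one of the $\widehat{G_J}$.
\end{lem}
\proof
Fix $n$. For $N\ge n$ choose an integer $0\le m_N<p_1\cdots p_N$ which is congruent to $1$ modulo $p_n$ and to $0$ modulo the other $p_i$ with $i\le N$. For $i>N$ we have $m_N\le2^{-N}M_i$. Therefore
$$\|m_Nx-\pi_nx\|_j\le2^{-N}\|x\|_{j+1}\ .$$
So multiplication by $m_N$ converges to $\pi_n$ uniformly on compact sets. It follows that a closed subgroup of $G$ contains $\pi_nx$ together with $x$, and that a closed subgroup of $\widehat G$ contains $\chi\pi_n$ together with $\chi$. Since $A_n$ and $\widehat{A_n}$ have prime order, the assertion follows from (\ref{trunc}).
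\hB

By Lemma \ref{exsub} all closed subgroups and Hausdorff quotients of $G$ and of $\widehat G$ are topological direct summands of these groups. By Lemma \ref{exrefl} both groups are reflexive, and hence so are their direct summands. Thus $G$ is strongly reflexive. This finishes the proof of Theorem \ref{thmC}.
\hB

\end{document}
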